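\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=28mm]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\par\noindent{\bf Proof}\par\nopagebreak\medskip}{\hfill$\Box$\par\medskip}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ta}{\mathcal{T}_h}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ord}{\mathrm{ord}}
\begin{document}
\title{On Generalized Fibonacci Recurrences\\ with Provably Long Periods%
\footnote{{\em Mathematics Subject Classification.} Primary 11T06, 11B50;
Secondary 11G05, 11G20, 65C10, 94A55.
{\em Key words and phrases.} Elliptic curve, generalized Fibonacci sequence,
linear recurrence, period, pseudo-random numbers, Somos recurrence, trinomial.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the trinomial $t^r+t^q+1$, where $q$ is a power of a fixed prime
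$p$ and $r=(q+1)^2$, has period $\exp(r^{3/4+o(1)})$ modulo $p$.
Consequently the generalized Fibonacci recurrence
$x_n=\pm x_{n-q}\pm x_{n-r}$ (mod $2^w$), with $q$ a power of~2, has period
$2^{w-1}\exp(r^{3/4+o(1)})$ for almost all initial values.
To our knowledge, earlier methods give only quasi-polynomial lower bounds for
the periods of binary trinomials of unbounded degree.
We also obtain binary polynomials of arbitrarily large degree $r$ with six terms
and period $\exp(r^{1-o(1)})$, and with at most sixteen terms and period at
least $\exp(r/(\log r)^7)$. All the results are unconditional.
\end{abstract}

\section{Introduction}

A {\em generalized Fibonacci} generator computes pseudo-random numbers from a
recurrence
\begin{equation}
 x_n=\pm x_{n-s}\pm x_{n-r} \pmod{2^w}, \label{eq:GFR}
\end{equation}
where $r>s>0$. Each number costs one addition or subtraction, whatever the
size of $r$, and one reason for taking $r$ large is to obtain a long period.
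Our subject is how long a period can be {\em proved} to occur as $r\to\infty$.

Let $p$ be a prime and let $Q(t)\in\F_p[t]$ have degree $r$, with $Q(0)\ne0$.
The {\em period} $\lambda$ of $Q$ is the order of $t$ modulo $Q(t)$.
If $Q$ has no repeated roots, $\lambda$ is the least common multiple of the
multiplicative orders $\ord(z)$ of its roots $z$.
Always $\lambda\le p^r-1$, and $Q$ is called {\em primitive} if equality holds.
If $t^r+t^s+1$ has period $\lambda$ over $\F_2$, then the period of any solution
of~(\ref{eq:GFR}) divides $2^{w-1}\lambda$; see Ward~\cite{Ward}.
Brent~\cite{Brent} showed that it equals $2^{w-1}(2^r-1)$ when the trinomial is
primitive, $r>2$, and some initial value is odd.
Thus the passage from $2$ to $2^w$ is well understood, and the difficulty lies
in $\lambda$.

Primitive trinomials of very large degree have been found by
computation~\cite{BZ}, but Golomb's conjecture~\cite{Gol07} that there are
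infinitely many over $\F_2$ is open. The classical infinite families whose
periods can be written down have short periods. For example,
$t^{2\cdot3^m}+t^{3^m}+1$ has period $3^{m+1}$, and $t^{2^m}+t+1$ has period
$4^m-1$ (see~\cite{Gol67,Ngu}). Nguyen~\cite{Ngu} gives the bound
$\lambda\ge r^2-r+1$ for $t^r+t+1$. Gao's construction~\cite{Gao} of elements of
high order can be applied to $t^{2^m}+t^s+1$ with small $s$, but the lower bounds
that it yields are of size $\exp(O(\log^2r))$. Exponential bounds are available
for the roots of certain polynomials with at most four terms~\cite{BGRT,Cheng},
provided that the coefficient field grows with the degree. They do not apply
to~(\ref{eq:GFR}).

We study the trinomials
\begin{equation}
 Q(t)=t^r+t^q+1,\qquad q=p^m,\qquad r=(q+1)^2. \label{eq:Q}
\end{equation}
Our main result, Theorem~\ref{thm:main}, is that their periods over $\F_p$ satisfy
\begin{equation}
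 \log\lambda=r^{3/4+o(1)}\qquad(m\to\infty). \label{eq:main}
\end{equation}
Theorem~\ref{thm:gen} transfers this to the recurrence~(\ref{eq:GFR}), for every
$w$, every choice of signs, and almost all initial values.
Theorem~\ref{thm:more} shows that with six terms the exponent $3/4$ can be
replaced by the optimal exponent~1, and that with sixteen terms $\log\lambda$
comes within a power of $\log r$ of the largest possible
value\footnote{We do not prove Golomb's conjecture, or that periods $2^{cr}$
occur with a bounded number of terms. Our polynomials are reducible, and special
initial values can give short periods. We make no claim about the statistical
quality of the sequences.}.

The reason for the choice~(\ref{eq:Q}) is that, if $Q(z)=0$, the conjugates
$z_i=z^{q^i}$ satisfy
\begin{equation}
 z_{i-1}z_i^2z_{i+1}+z_i+1=0. \label{eq:somos}
\end{equation}
This is a form of the Somos-4 recurrence, which describes repeated addition of a
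point $T$ on an elliptic curve. There is one curve for each $a\in\F_q$, with at
most four exceptions. In Section~\ref{sec:factor} we show that a curve on which
$T$ has order $D$ supplies a root of multiplicative order at least $2^{D/2-1}$.
In Section~\ref{sec:order} we show that $D\ge q^{1-\varepsilon}$ for many $a$.
These curves have about $q^{1/2}$ different numbers of points, and the orders of
the corresponding roots are nearly coprime. Together they give
$\log\lambda\approx q^{1/2}\cdot q\approx r^{3/4}$.

The connection between Somos-4 and elliptic curves is described by
Hone~\cite{Hone}. Points on which Frobenius acts by translation were used by
Couveignes and Lercier~\cite{CL}. Lemma~\ref{lem:AKS} is the counting argument
of Agrawal, Kayal and Saxena~\cite{AKS}, which was carried over to elliptic
curves in~\cite{CEL}. We know of no earlier application of these ideas to the
periods of trinomials.

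Throughout, $p$ is fixed, implied constants may depend on $p$, and $k$ is an
algebraic closure of $\F_p$. Standard facts about elliptic curves may be found
in~\cite{Sil}.

\section{Factorization of the Trinomials}
\label{sec:factor}

Consider the curve and point
\[ E_a:\ y^2+axy+y=x^3+x^2,\qquad T=T_a=(0,0). \]
The discriminant and $j$-invariant are
\begin{equation}
 \Delta(a)=-a^4+a^3-8a^2+36a-43,\qquad
 j(E_a)=\frac{\bigl((a^2+4)^2-24a\bigr)^3}{\Delta(a)}. \label{eq:j}
\end{equation}
When we refer to $E_a$ it is understood that $\Delta(a)\ne0$.
In every characteristic $j(E_a)$ has a pole of order 8 at $a=\infty$, and it
takes any given value for at most 12 values of $a$.
The function $x$ has divisor $(T)+(-T)-2(O)$, where $-T=(0,-1)\ne T$.

\begin{lemma}\label{lem:add}
If $P=(u,v)$ lies on $E_a$ and $u\ne0$, then
\begin{equation}
 x(P+T)=-v/u^2 \label{eq:add1}
\end{equation}
and
\begin{equation}
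 x(P-T)\,u^2\,x(P+T)+u+1=0. \label{eq:add2}
\end{equation}
\end{lemma}

\begin{proof}
The line through $T$ and $P$ is $y=cx$, where $c=v/u$. It meets $E_a$ where
$x^3+(1-ac-c^2)x^2-cx=0$. The roots are $0$, $u$ and $x(P+T)$, so
$u\,x(P+T)=-c$. This is~(\ref{eq:add1}). Applied to $-P=(u,-v-au-1)$, it gives
$x(P-T)=(v+au+1)/u^2$. Since $v(v+au+1)=u^3+u^2$, we obtain~(\ref{eq:add2}).
\end{proof}

For $a\in\F_q$, let $N_a=\#E_a(\F_q)$, let $D_a$ be the order of $T_a$, and let
$\pi$ be the $q$-th power Frobenius map. Then $D_a\ge3$, $D_a\mid N_a$, and
$N_a$ lies in the Hasse interval
\[ I_q=[\,q+1-2\sqrt q,\ q+1+2\sqrt q\,]. \]
We say that $z\in k$ {\em belongs to} $a$ if $z=x(P)$ for a point $P\in E_a(k)$ with
\begin{equation}
 \pi P=P+T. \label{eq:frob}
\end{equation}

\begin{theorem}\label{thm:factor}
The trinomial~(\ref{eq:Q}) has no repeated roots. For each $a\in\F_q$ with
$\Delta(a)\ne0$, exactly $N_a$ elements belong to $a$. They are roots of $Q$, and
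each has degree $D_a$ over $\F_q$. No root belongs to two values of $a$.
The roots which belong to no $a$ are the roots of a factor of $Q$ in $\F_p[t]$ of
degree at most $8q+8$.
\end{theorem}

\begin{proof}
We have $Q'(t)=t^{r-1}$ and $Q(0)=1$, so the roots are simple and nonzero. Put
\[ K(u,v)=\frac{u^2v^2-u-v-1}{uv}. \]
If $uv\ne0$, the point $(u,-u^2v)$ satisfies the equation of $E_a$ iff $a=K(u,v)$.

The map $\pi-1$ is surjective on $E_a(k)$ with kernel $E_a(\F_q)$, so
(\ref{eq:frob}) has $N_a$ solutions $P$. None is $\F_q$-rational, so the points
$\pi^iP=P+iT$ differ from $O$ and $\pm T$. If $z=x(P)$, then
$z^{q^i}=x(P+iT)$, and~(\ref{eq:add2}) at the point $P+T$ says that $Q(z)=0$.
By~(\ref{eq:add1}), $P=(z,-z^{q+2})$, and so $a=K(z,z^q)$. Thus $z$ determines
$a$ and $P$. Also $\F_q(z)=\F_q(P)$, which has degree $D_a$ over $\F_q$.

Conversely, let $Q(z)=0$, $z_i=z^{q^i}$, and $a=K(z_0,z_1)$. Then $z_0$ is a root of
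\[ z_1^2X^2-(az_1+1)X-(z_1+1). \]
By~(\ref{eq:somos}) the product of the roots is $z_0z_2$, so the other root is
$z_2$. Hence $a=K(z_1,z_2)=a^q$, that is, $a\in\F_q$.
Suppose that $\Delta(a)\ne0$, and put $P=(z_0,-z_0^2z_1)$.
Then $x(P+T)=z_1$ by~(\ref{eq:add1}), and $x(P+2T)=z_2$ by~(\ref{eq:add2})
and~(\ref{eq:somos}). Using~(\ref{eq:add1}) again,
$P+T=(z_1,-z_1^2z_2)=\pi P$, so $z$ belongs to $a$.

The remaining roots are those with $\Delta(K(z,z^q))=0$, a set which is closed
under $z\mapsto z^p$. Each is a root of $t^{2q+2}-at^{q+1}-t^q-t-1$ for one of at
most four values of $a$.
\end{proof}

For example, if $q=2$ then $D_0=N_0=5$ and $D_1=N_1=4$. Correspondingly,
\[ t^9+t^2+1=(t^5+t^4+t^3+t^2+1)(t^4+t^3+1), \]
and $\lambda=31\cdot15=465$.

\begin{lemma}\label{lem:AKS}
If $z$ belongs to $a$, then $\ord(z)$ divides $q^{N_a}-1$ and
$\ord(z)\ge2^{D_a/2-1}$.
\end{lemma}

\begin{proof}
The first assertion holds because $z$ has degree $D_a$ over $\F_q$ and $D_a\mid N_a$.
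Let $z=x(P)$ as in~(\ref{eq:frob}), and let $d=\lfloor(D_a-1)/2\rfloor$.
For $1\le i\le d$, the function $\xi_i(X)=x(X+iT)$ on $E_a$ is defined over
$\F_q$, takes the value $z^{q^i}$ at $P$, and has divisor
\[ (-(i-1)T)+(-(i+1)T)-2(-iT). \]
The points $O,-T,\ldots,-(d+1)T$ are distinct. Thus $\xi_i$ has a zero at which
no $\xi_{i'}$ with $i'<i$ has a zero or pole. It follows that the products
$\xi_S=\prod_{i\in S}\xi_i$, for $S\subseteq\{1,\ldots,d\}$, are distinct functions.

If $S\ne S'$, the nonzero function $\xi_S-\xi_{S'}$ has at most $2d<D_a$ poles,
counted with multiplicity. It is defined over $\F_q$, so if it vanished at $P$ it
would vanish at all $D_a$ points $\pi^iP$, which is impossible.
Hence the values $\xi_S(P)$ are $2^d$ distinct powers of $z$.
\end{proof}

\section{The Order of the Point $T$}
\label{sec:order}

To use Lemma~\ref{lem:AKS} we need $D_a$ to be large for many $a$.
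Counting the zeros of division polynomials gives only about $q^{1/3}$.
Gupta and Murty~\cite{GM} showed that this kind of counting becomes much stronger
when several independent points are available, and Hall and Voloch~\cite{HV} used
it over function fields for groups of rank at least six. We have only one point,
so we bring in others from isogenous members of the family.
The estimate that we need is Lemma~\ref{lem:large}.

We use the following published results. A {\em class} means an
$\F_q$-isomorphism class of elliptic curves over $\F_q$.

\begin{enumerate}
\item[(E1)] (Deuring; see~\cite{Schoof}.) There are $O(q)$ classes, $O(1)$ of them
with any given $j$-invariant, and $O(1)$ of them supersingular.
The number of ordinary classes with $N$ points is at most the Kronecker class
number of $(q+1-N)^2-4q$, which is $O(q^{1/2}\log^2q)$.
\item[(E2)] (Howe~\cite{Howe}.) Uniformly for primes $\ell$, the number of classes
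whose number of points is divisible by $\ell$ is $O(q/\ell+\ell q^{1/2})$.
\item[(E3)] (Igusa~\cite{Igusa}; see also~\cite{BLV}.) Let $E$ be an elliptic curve
with nonconstant $j$-invariant over a rational function field $k(u)$. For any
finite set of sufficiently large primes $h$, the image of the absolute Galois
group of $k(u)$, acting on the Tate modules $\Ta E$, is $\prod_h\SL_2(\Z_h)$.
\item[(E4)] (Lang and N\'eron~\cite{LN}.) For $E$ as in (E3), the group $E(k(u))$
is finitely generated.
\end{enumerate}

Since a $j$-invariant arises from at most 12 values of $a$, (E1) implies that
\begin{equation}
 \#\{a\in\F_q:N_a=N\}=O(q^{1/2}\log^2q) \label{eq:class}
\end{equation}
uniformly in $N$.

\begin{lemma}\label{lem:inf}
If $a$ is transcendental over $k$, then $T_a$ has infinite order.
\end{lemma}

\begin{proof}
The tangent at $T$ is $y=0$, so $-2T=(-1,0)$ and $2T=(-1,a-1)$.
Lemma~\ref{lem:add} gives $x(3T)=1-a$ and $x(4T)=(2-a)/(1-a)^2$.
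Thus $4T$ is a nonzero point of the formal group at the place $a=1$.
That group has no torsion of order prime to $p$.
So, if $T$ had finite order, $E_a$ would have a $k(a)$-rational point of order $p$.
The dual of the resulting separable $p$-isogeny would be inseparable, and
$j(E_a)$ would be a $p$-th power in $k(a)$. For odd $p$ this is excluded by the
pole of order~8. For $p=2$ we have $j(E_a)=a^{12}/(a^4+a^3+1)$, which is not a square.
\end{proof}

Let $j$ be an indeterminate, $\Omega$ an algebraic closure of $k(j)$, and
$\mathcal A$ the curve
\[ y^2+xy=x^3-\frac{36x+1}{j-1728}. \]
It has invariant $j$, and good reduction for $j\ne0,1728,\infty$.
Fix $h_0\ge\max(p,24)$ such that (E3) holds for primes $h>h_0$, both for
$\mathcal A$ over $k(j)$ and for $E_a$ over $k(a)$ with $a$ transcendental.
The next proof uses Kummer theory in the manner of Ribet~\cite{Ribet}.

\begin{lemma}\label{lem:indep}
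Let $h_1<\cdots<h_g$ be primes greater than $h_0$. For $1\le i\le g$, let
$a_i\in\Omega$ and let $\psi_i:E_{a_i}\to\mathcal A$ be an isogeny of degree $h_i$
over $\Omega$. Then the points $R_i=\psi_i(T_{a_i})$ are linearly independent over $\Z$.
\end{lemma}

\begin{proof}
Suppose that $\sum c_iR_i=O$ with integers $c_i$ not all zero. After discarding
terms we may assume that $c_g\ne0$. Write $h$, $a$, $\psi$, $E$, $T$ for $h_g$, $a_g$,
$\psi_g$, $E_{a_g}$, $T_{a_g}$, and put
\[ S=c_g\psi(T)=-\sum_{i<g}c_iR_i. \]
A curve isogenous to $\mathcal A$ has invariant outside $k$. Hence its only
automorphisms are $\pm1$, and each $a_i$ is transcendental over $k$. In particular
$\Omega$ is also an algebraic closure of $k(a)$. Put $G=\Aut(\Omega/k(j))$ and
$G'=\Aut(\Omega/k(a))$.

Consider pairs $(b,\phi)$, where $b\in\Omega$ and $\phi:E_b\to\mathcal A$ has degree
$h_i$. The kernel of the dual $\hat\phi$ is a subgroup $H$ of order $h_i$ in
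$\mathcal A$. Given $H$, the pair is determined by $b$ and an isomorphism
$\mathcal A/H\to E_b$, so {\em at most 24 pairs have the same $H$}.

Let $G_0$ consist of the elements of $G$ which, for each $i<g$, fix
$\mathcal A[h_i]$ pointwise and fix all the pairs of degree $h_i$. This is an open
normal subgroup of $G$, and it fixes $S$. Every prime factor of $[G:G_0]$ divides
$24!$ or some $|\SL_2(\F_{h_i})|=h_i(h_i^2-1)$ with $i<g$. Hence $[G:G_0]$ is prime
to $h$. By (E3), the image of $G_0$ in $\SL(\Ta\mathcal A)$ is an open normal
subgroup of index prime to $h$. It therefore contains the elementary matrices, and so
\begin{equation}
 G_0\to\SL(\Ta\mathcal A)\ \mbox{ and }\ G'\to\SL(\Ta E)\ \mbox{ are both surjective.}
 \label{eq:onto}
\end{equation}
Let $M_1$ and $M_2$ be the respective kernels, and let $M_0$ be the group of
elements of $M_1\cap M_2$ which fix $\psi$.

We claim that $M_0$ has finite index prime to $h$ in both $M_1$ and $M_2$.
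The group $M_1$ fixes $\ker\hat\psi$, so the stabilizer of $(a,\psi)$ in $M_1$ has
index at most 24. This stabilizer fixes $E[h^\infty]=\hat\psi(\mathcal A[h^\infty])$
pointwise, so it is $M_0$. The group $M_2$ fixes $\ker\psi$, so it fixes
$j=j(E/\ker\psi)$, lies in $G$, and sends $\psi$ to $\pm\psi$. The stabilizer of
$\psi$ in $M_2$ has index at most 2 and fixes $\mathcal A[h^\infty]=\psi(E[h^\infty])$
pointwise. Its intersection with the normal subgroup $G_0$ of $G$ is $M_0$.
This proves the claim.

Choose points $S_n$ with $S_0=S$ and $hS_{n+1}=S_n$. The Kummer map
\[ \kappa_S:M_1\to\Ta\mathcal A,\qquad \sigma\mapsto(\sigma S_n-S_n)_n, \]
is a continuous homomorphism which does not depend on the choice. It satisfies
$\kappa_S(\tau\sigma\tau^{-1})=\tau\kappa_S(\sigma)$ for $\tau\in G_0$.
Define $\kappa_T:M_2\to\Ta E$ in the same way, and let $L_1$ and $L_2$ be the two
images. They are $\Z_h$-submodules, and by~(\ref{eq:onto}) they are stable under
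the special linear groups. Thus $L_1$ is $0$ or $h^u\Ta\mathcal A$, and $L_2$ is $0$ or
$h^v\Ta E$, for some $u,v\ge0$. Since the images are pro-$h$ groups, the claim
shows that they are unchanged on restricting to $M_0$.
On $M_0$ we have $\kappa_S=c_g\,\psi\circ\kappa_T$. Hence
\[ L_1=c_g\,\psi(L_2). \]
Now $\psi(\Ta E)$ has index $h$ in $\Ta\mathcal A$. If $L_2\ne0$, the right side has
index an odd power of $h$, while the left side has index $h^{2u}$. Therefore $L_2=0$.

Thus, if $h^nY=T$, the point $Y$ is fixed by $M_2$. Choose $\tau\in G'$ acting as
$-1$ on $\Ta E$. Its image in $G'/M_2$ is central, so for $\sigma\in G'$
\[ (\sigma-1)(Y+\tau Y)=(1+\tau)(\sigma Y-Y)=O. \]
As $Y$ is separable over $k(a)$, it follows that $Y+\tau Y\in E(k(a))$.
Since $h^n(Y+\tau Y)=2T$, the point $2T$ is divisible in $E(k(a))$ by every power
of $h$. By (E4) it has finite order, contrary to Lemma~\ref{lem:inf}.
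\end{proof}

We can now apply the counting argument of~\cite{GM}.

\begin{lemma}\label{lem:count}
Fix distinct primes $h_1,\ldots,h_g>h_0$. For $X\ge1$, let $J(X)$ be the set of
$j$-invariants of elliptic curves $A$ over $k$ with the following property: there
are $a_i\in k$ and isogenies $\psi_i:E_{a_i}\to A$ of degree $h_i$ such that the
points $\psi_i(T_{a_i})$, $1\le i\le g$, generate a group of order at most $X$. Then
\[ \#J(X)=O(X^{1+2/g}), \]
where the constant depends on $h_1,\ldots,h_g$.
\end{lemma}

\begin{proof}
Apart from the invariants $0$ and $1728$, we may take $A$ to be a fibre of
$\mathcal A$. As above, $(a_i,\psi_i)$ is specified by a subgroup $H$ of order $h_i$,
the value $a_i$, and an isomorphism $A/H\to E_{a_i}$. So the tuples
$(j,a_1,\psi_1,\ldots,a_g,\psi_g)$ are the points of a scheme of finite type with
finite fibres over the $j$-line. After removing finitely many points and taking the
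reduced structure, it is a finite union of smooth irreducible curves, on each of
which $j$ is nonconstant.

Let $C$ be one of these curves. The $\psi_i(T_{a_i})$ define points
$R_i\in\mathcal A(k(C))$, which are independent by Lemma~\ref{lem:indep}.
Put $c=\lfloor X^{1/g}\rfloor$. Suppose that at some point of $C$ the $R_i$ generate a
group of order at most $X$. Since $(c+1)^g>X$, some combination $R=\sum c_iR_i$ with
$0<\max|c_i|\le c$ specializes to $O$ there. But $R\ne O$, so the point is a pole of
$x(R)\in k(C)$. The degree of $x(R)$ differs by $O(1)$ from a quadratic form in the
$c_i$ (the canonical height), so it is $O(c^2)$. There are $O(c^g)$ combinations,
and hence $O(c^{g+2})$ such points of $C$.
\end{proof}

\begin{lemma}\label{lem:large}
Let $0<\varepsilon<1$. If $q=p^m$ is sufficiently large, then
$D_a\ge q^{1-\varepsilon}$ for at least $q/2$ values of $a\in\F_q$.
\end{lemma}

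\begin{proof}
Put $B=q^\eta$, where $0<\eta\le\varepsilon/8$ is chosen below. Call a prime
{\em small} if it is at most $B$, and {\em large} otherwise. Let $N_a'$ be the
greatest divisor of $N_a$ composed of small primes. We show that, for most $a$,
$N_a'$ is small and the index $N_a/D_a$ divides $N_a'$.

\medskip\noindent{\em Small primes.}
By (E2), for large $q$,
\[ \sum_a\ \sum_{\ell\le B,\ \ell\mid N_a}\log\ell
   =O(q\log B+B^2q^{1/2})=O(\eta q\log q), \]
with a constant independent of $\eta$. We can therefore fix $\eta$ so that the
product of the primes dividing $N_a'$ exceeds $q^{\varepsilon/2}$ for at most $q/4$
values of $a$. Let $d^2$ be the greatest square dividing $N_a'$. If $d>B$, then $d$
has a divisor $d'$ with $B<d'\le B^2$. The number of integers in $I_q$ divisible by
the square of such a $d'$ is at most
\[ \sum_{B<d'\le B^2}\bigl(4q^{1/2}/d'^2+1\bigr)=O(q^{1/2}/B+B^2). \]
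By~(\ref{eq:class}), these integers account for $o(q)$ values of $a$. Thus
\begin{equation}
 N_a'\le B^2q^{\varepsilon/2}\le q^{3\varepsilon/4} \label{eq:smooth}
\end{equation}
with at most $q/4+o(q)$ exceptions.

\medskip\noindent{\em Large primes.}
If the Sylow $\ell$-subgroup of $E_a(\F_q)$ is not cyclic, then $\ell\mid q-1$ and
$\ell^2\mid N_a$. Fewer than $1/\eta$ large primes divide $q-1$. So,
by~(\ref{eq:class}) again, only $o(q)$ values of $a$ have a noncyclic Sylow subgroup
at a large prime. If the Sylow $\ell$-subgroup is cyclic and $\ell\mid N_a/D_a$, then
$T_a$ lies in the unique subgroup of index $\ell$, which is $\ell E_a(\F_q)$.
Call $a$ {\em bad} if
\begin{equation}
 \ell\mid N_a\quad\mbox{and}\quad T_a\in\ell E_a(\F_q) \label{eq:bad}
\end{equation}
for some large prime $\ell$. We shall prove that the number $b$ of bad values is $o(q)$.

Fix a set $\Lambda$ of $L$ primes greater than $h_0$. Say that $h\in\Lambda$
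{\em splits} for a curve over $\F_q$ with $N$ points if $X^2-(q+1-N)X+q$ has two
distinct roots in $\F_h$. This property is invariant under $\F_q$-isogeny, and it
implies that the curve has exactly two $\F_q$-rational subgroups of order $h$.
Of the $h(h^2-1)$ matrices in $\mathrm{GL}_2(\F_h)$ with determinant $q$, at least
$h(h+1)(h-3)/2$ have two distinct eigenvalues in $\F_h$. This is a proportion at
least $1/3$. By (E3) and the Chebotarev theorem for function
fields~\cite[Section~6.4]{FJ}, the Frobenius classes on
$\bigoplus_{h\in\Lambda}E_a[h]$, for $a\in\F_q$, are equidistributed in the product
of these sets of matrices of determinant $q$, with error $O_\Lambda(q^{-1/2})$.
On that product the number of split primes has mean at least $L/3$ and variance at
most $L/4$. By Chebyshev's inequality, at least $L/4$ primes of $\Lambda$ split for
$E_a$, except for at most $(36/L+o(1))q$ values of $a$.

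Let $A$ be a class and let $h\in\Lambda$ split for $A$. We {\em mark} the pair $(A,h)$
if there is an $\F_q$-isogeny $\psi:E_a\to A$ of degree $h$ with $a$ bad.
Every bad $a$, together with a prime which splits for $E_a$, gives a marked pair.
A marked pair arises from at most 24 values of $a$, since $E_a$ is the quotient of
$A$ by one of two subgroups. Hence the number $\mu$ of marked pairs satisfies
\begin{equation}
 \bigl(b-(36/L+o(1))q\bigr)L/4\le24\mu. \label{eq:lower}
\end{equation}

We next bound $\mu$ from above. Put $g=\lceil2/\eta\rceil$. For large $q$, the number
$\#A(\F_q)\le4q$ has at most $g$ large prime factors. If $(A,h)$ is marked,
then~(\ref{eq:bad}) shows that $\psi(T_a)\in\ell A(\F_q)$ for one of these factors
$\ell$. If $A$ occurs in more than $g^2$ marked pairs, then $g$ of them have the same
$\ell$. The corresponding $g$ points lie in $\ell A(\F_q)$, a group of order at most
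$4q^{1-\eta}$. Apply Lemma~\ref{lem:count} to each $g$-element subset of $\Lambda$.
Since $(1-\eta)(1+2/g)\le1-\eta^2$, there are only $O_\Lambda(q^{1-\eta^2})$ such
classes $A$, and each occurs in at most $L$ pairs. The other $O(q)$ classes occur
in at most $g^2$ marked pairs each. Thus $\mu=O(g^2q)+o(q)$, and~(\ref{eq:lower}) gives
\[ \limsup_{m\to\infty}\ b/q=O(g^2/L), \]
with a constant independent of $\Lambda$. As $L$ is arbitrary, $b=o(q)$.

\medskip
Hence, for all but $q/4+o(q)$ values of $a$, the index $N_a/D_a$ has no large prime
factor and~(\ref{eq:smooth}) holds. For these values
$D_a\ge N_a/N_a'\ge q^{1-\varepsilon}$ when $q$ is large.
\end{proof}

\section{Three-Term Recurrences}
\label{sec:three}

We can now determine the size of the period.

\begin{theorem}\label{thm:main}
Let $p$ be a fixed prime, $q=p^m$ and $r=(q+1)^2$, and let $\lambda$ be the period of
$t^r+t^q+1$ over $\F_p$. There is a constant $C$ such that, for every
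$\varepsilon>0$ and all sufficiently large $m$,
\[ \exp(r^{3/4-\varepsilon})\le\lambda\le\exp(Cr^{3/4}\log r). \]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:factor} and Lemma~\ref{lem:AKS},
\[ \lambda\le p^{8q+8}\prod_{N\in I_q}(q^N-1). \]
The logarithm of the right side is $O(q^{3/2}\log q)$, which proves the upper bound.

For the lower bound we may assume that $\varepsilon<1/10$.
By Lemma~\ref{lem:large} and~(\ref{eq:class}), there are values
$a_1,\ldots,a_n\in\F_q$, with $n\gg q^{1/2}/\log^2q$, such that
$D_{a_i}\ge q^{1-\varepsilon}$ and the numbers $N_{a_i}$ are distinct.
Choose a root $z^{(i)}$ belonging to $a_i$, and put $e_i=\ord(z^{(i)})$.
Lemma~\ref{lem:AKS} gives
\begin{equation}
 \log e_i\gg q^{1-\varepsilon},\qquad
 \gcd(e_i,e_{i'})\le q^{\gcd(N_{a_i},\,N_{a_{i'}})}. \label{eq:ei}
\end{equation}
Two distinct integers of $I_q$ have greatest common divisor $d\le4q^{1/2}$, and for
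such $d$ the interval contains at most $8q^{1/2}/d$ multiples of $d$. Hence
\[ \sum_{i<i'}\gcd(N_{a_i},N_{a_{i'}})\le\sum_{d\le4q^{1/2}}d\,(8q^{1/2}/d)^2=O(q\log q). \]
On comparing the exponents of each prime, we see that
$\prod_ie_i$ divides $\mathrm{lcm}(e_1,\ldots,e_n)\prod_{i<i'}\gcd(e_i,e_{i'})$.
Therefore, for some $c>0$ and all large $q$,
\begin{equation}
 \log\mathrm{lcm}(e_1,\ldots,e_n)\ge\frac{c\,q^{3/2-\varepsilon}}{\log^2q}-O(q\log^2q)
 \ge r^{3/4-\varepsilon}. \label{eq:lcm}
\end{equation}
Each $e_i$ divides $\lambda$, so the lower bound follows.
\end{proof}

For the rest of the paper $p=2$. Brent's theorems~\cite{Brent} on periods modulo
$2^w$ assume that the trinomial is irreducible. We need the corresponding
statement for a single root. Let $W$ be the ring of Witt vectors of $k$, so that
$W/2W=k$. By Hensel's Lemma, each root $z\in k$ of~(\ref{eq:Q}) lifts to a root
$\theta\in W$ of $t^r\pm t^q\pm1$, for any given signs.

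\begin{lemma}\label{lem:lift}
If $z\notin\F_4$, then $\theta$ has order $2^{w-1}\ord(z)$ modulo $2^w$, for all $w\ge1$.
\end{lemma}

\begin{proof}
Write $\theta=\omega(1+2\beta)$, where $\omega$ is the root of unity of odd order
$\ord(z)$ which lifts $z$. Suppose that $\beta\equiv0$ or $1$ (mod~2).
Then $\theta\equiv\pm\omega$ (mod~4), so
\[ \omega^r\equiv d_1\omega^q+d_0\pmod4 \]
with $d_0,d_1=\pm1$. Squaring gives $\omega^{2r}\equiv\omega^{2q}+2\omega^q+1$, while the
Frobenius automorphism of $W$ gives $\omega^{2r}\equiv d_1\omega^{2q}+d_0$.
On subtracting and dividing by 2, we find that
\[ \tfrac{1-d_1}{2}\,z^{2q}+z^q+\tfrac{1-d_0}{2}=0 \]
in $k$. Thus $z^q\in\F_4$, contrary to the hypothesis.
So $\beta$ and $1+\beta$ are units. Since $(1+2\beta)^2=1+4\beta(1+\beta)$, repeated
squaring shows that $1+2\beta$ has order $2^{w-1}$ modulo $2^w$.
\end{proof}

\begin{theorem}\label{thm:gen}
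Let $q=2^m\ge2$, $r=(q+1)^2$ and $w\ge1$, and let $\lambda$ be as in
Theorem~\ref{thm:main}. Fix the signs in the recurrence
\[ x_n=\pm x_{n-q}\pm x_{n-r}\pmod{2^w}. \]
The period of every solution divides $2^{w-1}\lambda$, and the solution with
$(x_0,\ldots,x_{r-1})=(1,0,\ldots,0)$ has period exactly $2^{w-1}\lambda$.
If $\varepsilon>0$ and $m$ is sufficiently large in terms of $\varepsilon$, then all but a
proportion $\exp(-r^{1/3})$ of the $2^{wr}$ solutions have period at least
$2^{w-1}\exp(r^{3/4-\varepsilon})$.
\end{theorem}

\begin{proof}
Extend the solutions to all $n\in\Z$ and put $y_n=x_{r-1-n}$. With $t$ acting as
the shift, the sequences $(y_n)$ are those annihilated by a polynomial
$Q^*(t)=t^r\pm t^q\pm1$. They form a free module of rank one over
$R=(\Z/2^w\Z)[t]/Q^*(t)$, generated by the sequence with initial values $0,\ldots,0,1$,
because the initial vectors of its first $r$ shifts form a unimodular triangular matrix.
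The sequence corresponding to $U\in R$ has as its period the least $\rho>0$ with
$(t^\rho-1)U=0$.

Repeated squaring of $t^\lambda\equiv1$ (mod~2) gives $t^{2^{w-1}\lambda}=1$ in $R$, so
$\rho\mid2^{w-1}\lambda$. If $z$ is a root of~(\ref{eq:Q}) with $U(z)\ne0$, then
$U(\theta)$ is a unit modulo $2^w$, so $\theta^\rho\equiv1$ (mod~$2^w$).
Thus $\ord(z)\mid\rho$, and by Lemma~\ref{lem:lift} also $2^{w-1}\mid\rho$ if $z\notin\F_4$.
For $U=1$ this applies to all $r\ge9$ roots, so $\rho=2^{w-1}\lambda$.

Finally, take the roots $z^{(i)}$ from the proof of Theorem~\ref{thm:main}. For large $m$
they lie outside $\F_4$. A uniformly chosen $U$ vanishes at $z^{(i)}$ with probability
$1/|\F_2(z^{(i)})|<1/e_i$. By~(\ref{eq:ei}), the sum of these $O(q^{1/2})$ probabilities is
less than $\exp(-r^{1/3})$. If $U$ vanishes at none of the $z^{(i)}$, then
$2^{w-1}\mathrm{lcm}(e_1,\ldots,e_n)$ divides $\rho$, and we apply~(\ref{eq:lcm}).
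\end{proof}

\section{Recurrences with More Terms}
\label{sec:more}

With a few more terms we can come much closer to the maximal period.
For $f\in\F_2[X]$ of degree $d$, and $q$ a power of 2, put
\begin{equation}
 Q_f(t)=t^df(t^{q-1}+t^{-1}). \label{eq:Qf}
\end{equation}
This is a polynomial of degree $qd$ with constant term~1. A monomial of $f$ whose
exponent has $h$ nonzero binary digits contributes $2^h$ terms to $Q_f$.
The following Lemma rests on the known bound for orders in Kummer extensions
(see Cheng~\cite{Cheng}), whose short proof we include.

\begin{lemma}\label{lem:kummer}
If $f$ has a root $\alpha\in\F_q^*$ of order $D\ge2$, then $Q_f$ has period at least $2^{D-1}$.
\end{lemma}

\begin{proof}
Let $y^{q-1}=\alpha$, $c=1/(1+\alpha)$ and $z=y+c$. Then $z^q=\alpha z+1$, so
$z^{q-1}+z^{-1}=\alpha$ and $Q_f(z)=0$. Since $y^{q^i}=\alpha^iy$, the element $y$ has
degree $D$ over $\F_q$, and $z^{q^i}=\alpha^iy+c$. For $S\subseteq\{1,\ldots,D-1\}$, the
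polynomials $\prod_{i\in S}(\alpha^iY+c)$ are distinct and have degree less than $D$.
Their values at $y$ are therefore $2^{D-1}$ distinct powers of $z$.
\end{proof}

We need a sparse $f$ of small degree with a root of order close to $q$.
To find the root we use the estimate of Katz~\cite{Katz}: if $\beta$ has degree $e\ge2$
over $\F_u$, and $\chi$ is a nontrivial character of $\F_{u^e}^*$, then
\begin{equation}
 \Bigl|\sum_{\gamma\in\F_u}\chi(\beta+\gamma)\Bigr|\le(e-1)\sqrt u. \label{eq:katz}
\end{equation}

\begin{lemma}\label{lem:line}
Let $q=u^e$, where $e\ge2$ and $e\log q\le\sqrt u$. Let $\theta,\beta\in\F_q^*$, with $\beta$ of
degree $e$ over $\F_u$. Then for some $\gamma\in\F_u$ the element
$\alpha=\theta(\beta+\gamma)$ has order $\gg q/\log q$.
\end{lemma}

\begin{proof}
A divisor $d$ of $q-1$ divides the index $(q-1)/\ord(\alpha)$ iff $\alpha$ is a $d$-th power.
By~(\ref{eq:katz}) and orthogonality of characters, this happens for a proportion at
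most $1/d+e/\sqrt u$ of the $\gamma$. Summing over prime powers, the mean of the logarithm
of the index is at most
\[ \sum_{\ell^i\mid q-1}\Bigl(\frac1{\ell^i}+\frac e{\sqrt u}\Bigr)\log\ell
 \ \le\ \sum_{\ell\mid q-1}\frac{\log\ell}{\ell-1}+1\ \le\ \log\log q+O(1). \]
In the last step, Mertens' estimate deals with $\ell\le\log q$, and the larger primes
contribute $O(1)$. Hence some index is $O(\log q)$.
\end{proof}

\begin{theorem}\label{thm:more}
There are polynomials over $\F_2$ of arbitrarily large degree $r$ with six nonzero terms
and period $\lambda$ satisfying
\[ \log\lambda\ge r\exp\bigl(-(\log\log r)^3\bigr). \]
There are also polynomials over $\F_2$ of arbitrarily large degree $r$ with at most sixteen
nonzero terms and
\[ \log\lambda\ge r/(\log r)^7. \]
\end{theorem}

\begin{proof}
For the first part, let $g(t)=t^b+t^c+1$ be a trinomial of large degree from
Theorem~\ref{thm:main}. Its period $e$ satisfies $\log e=b^{3/4+o(1)}$.
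Let $u$ be the least power of 2 with $u\ge e^5$, and put
\[ q=u^e,\qquad f(X)=X^{u^b}+X^{u^c}+X. \]
Let $t$ act on $\F_q$ by $X\mapsto X^u$. Then $f$ is the $\F_u$-linear map $g(t)$.
By the normal basis theorem, $\F_q$ is isomorphic as a module to $\F_u[t]/(t^e-1)$.
Since $g\mid t^e-1$, there is an element $\theta$ whose annihilator is generated by $g$.
Put $\beta=\theta^{u-1}$. If $\beta^{u^i}=\beta$, then $\theta^{u^i-1}\in\F_u^*$, so $t^i$ is
congruent to a nonzero constant modulo $g$. As $g\in\F_2[t]$, the constant is~1, and
so $e\mid i$. Thus $\beta$ has degree $e$ over $\F_u$.

All the elements $\theta(\beta+\gamma)=\theta^u+\gamma\theta$ with $\gamma\in\F_u$ are roots of $f$,
and $e\log q=e^2\log u\le\sqrt u$ for large $e$. By Lemmas~\ref{lem:kummer}
and~\ref{lem:line}, the polynomial
\[ Q_f(t)=t^{qu^b}+t^{u^b+(q-1)u^c}+t^{u^b+q-1}+t^{u^b-1}+t^{u^b-u^c}+1 \]
has $\log\lambda\gg q/\log q$. Its degree is $r=qu^b$. Since
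$\log(u^b)=O(b\log e)=(\log e)^{7/3+o(1)}$ and $\log e\le\log\log r$, the first part follows.

For the second part, let $v$ be a large power of 2, and put $u=v^5$, $e=v-1$ and $q=u^e$.
Again $e\log q\le\sqrt u$. Choose $\theta$ such that $\theta^{v-1}$ generates $\F_u^*$.
Then $\theta^{u-1}$ is an element of $\F_u^*$ of order $e$, so $\theta$ has degree $e$ over $\F_u$.
Lemma~\ref{lem:line} with $\beta=1/\theta$ gives an element $\alpha=1+\gamma\theta$ of order
$\gg q/\log q$. Here $\gamma\ne0$, so $(\alpha+1)^{(u-1)(v-1)}=1$, and $\alpha$ is a root of
\[ f(X)=(X+1)^{uv+1}+(X+1)^{u+v}=X^{uv+1}+X^{u+v}+X^{uv}+X^u+X^v+X. \]
Thus $Q_f$ has at most $4+4+2+2+2+2=16$ terms, and $\log\lambda\gg q/\log q$ by
Lemma~\ref{lem:kummer}. The degree is $r=q(v^6+1)$, and $v=o(\log q)$ because
$\log q=5(v-1)\log v$. This proves the second part.
\end{proof}

\end{document}
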